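# Sharp computational thresholds for invariant causal prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Fang, Xu, Guo and Fan proved that it is NP-hard to decide whether two environments share a nontrivial invariant linear predictor. Their separation and error bounds vanish as the dimension grows, and they asked whether hardness persists under constant separation. We prove that it does and determine the exact constants. Suppose every non-invariant set has prediction variation at least a fraction δ of the response variance. Then the problem is NP-hard for δ < 1/2 and solvable in polynomial time for δ ≥ 1/2. In the hard range, the best relative estimation error attainable in polynomial time is exactly (1−δ)/4, unless P = NP. For fixed δ > 0, the same barrier holds in identifiable Gaussian causal models unless NP = RP, although exhaustive search recovers the causal set from O(d) samples.

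## 1. Setting and results

### 1.1 Definitions

An instance consists of the rational second moments

$$\Sigma_e=\mathbb E_e[XX^\top]\succ0,\qquad u_e=\mathbb E_e[XY],\qquad V_e=\mathbb E_e[Y^2]$$

of a centered pair $(X,Y)\in\mathbb R^d\times\mathbb R$ in two environments $e=1,2$. The risk is $R_e(\beta)=\mathbb E_e(Y-\beta^\top X)^2$. The pooled quantities $\mathbb E,\Sigma,u,V,R$ are the averages over $e$. We assume $V>0$. We write $|\cdot|$ for the Euclidean norm and $\|\beta\|_\Sigma^2=\beta^\top\Sigma\beta$.

For $S\subseteq[d]$, let $\mathbb R^S$ be the space of vectors supported in $S$. Let $\beta^{e,S}$ and $\beta^S$ minimize $R_e$ and $R$ on $\mathbb R^S$. The *explained variance* and *prediction variation* of $S$ are

$$G(S)=\|\beta^S\|_\Sigma^2,\qquad v(S)=\tfrac12\sum_e\|\beta^{e,S}-\beta^S\|_{\Sigma_e}^2 .$$

The set $S$ is *invariant* if $\beta^{1,S}=\beta^{2,S}$, that is, if $v(S)=0$. It is *nontrivial* if $\beta^S\ne0$. The empty set is always invariant. The problem **ExistLIS** asks whether a nontrivial invariant set exists.

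As in [1], an instance is *identifiable* if some invariant set $T$ satisfies $\beta^{S\cup T}=\beta^T$ for every invariant $S$. We then write $\beta^\star=\beta^T$. An instance with at most one nonempty invariant set is identifiable.

An instance is **(δ,η)-separated** if, for every non-invariant $S$ and every invariant $T$,

$$v(S)\ge\delta V\qquad\text{and}\qquad\|\beta^S-\beta^T\|_\Sigma^2\ge\eta V. \tag{1}$$

It is **strictly** (δ,η)-separated if the second inequality also holds for invariant $S\neq T$. We abbreviate (δ,0)-separated to **δ-separated**.

### 1.2 Previous results

Invariant prediction was introduced by Peters, Bühlmann and Meinshausen [2]. Sample-efficient estimation by exhaustive search is due to Fan, Fang, Gu and Zhang [3]. The best hardness results known to us are those of Gu, Fang, Xu, Guo and Fan [1]:

1. ExistLIS is NP-hard. On identifiable instances it is NP-hard under randomized reductions. This is their main theorem (§2.2).
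2. For each fixed $\epsilon>0$, ExistLIS remains NP-hard when $1\le V_e\le1000$ and strict separation holds with both right-hand sides of (1) replaced by $d^{-\epsilon}/1280$. The case $\epsilon=0$ is left open (Appendix A.2).
3. Unless P = NP, no polynomial-time algorithm always finds a vector within squared distance $V/(10d)$ of a nontrivial invariant predictor, when one exists (§2.4). Appendix A.2 improves this distance to order $d^{-\epsilon}$.

Zhou et al. [4] give a constant-accuracy barrier for a different problem, invariant subspace recovery, under a black-box average-case hypothesis. Algorithmic work uses additional structure on the interventions [5] or mixed-integer programming [6].

### 1.3 New results

**Theorem 1 (separation dichotomy).** Fix $\delta,\eta\ge0$ and put

$$\Lambda=\delta+2\eta+\max(\delta,\eta).$$

- **(a)** If $\Lambda\ge1$, ExistLIS is solvable in polynomial time on (δ,η)-separated instances.
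- **(b)** If $\Lambda<1$, it is NP-hard on these instances under deterministic many-one reductions. Under randomized reductions it is NP-hard on instances that are both strictly (δ,η)-separated and identifiable.
- **(c)** It is NP-hard under deterministic many-one reductions on strictly (1/13, 1/13)-separated instances.

The hard instances have $V_1=V_2=1$, entries with $O(\log d)$ bits, and polynomial condition number.

The threshold is therefore δ = 1/2 when η = 0, and δ = 1/4 when η = δ. Part (b) strengthens both halves of the main theorem of [1]. Part (c) answers its open question exactly as posed.

A *best invariant predictor* is $\beta^T$ for an invariant set $T$ maximizing $G(T)$. On identifiable instances it is unique and equals $\beta^\star$, by (3) below. The *error* of $\hat\beta$ is the minimum of $\|\hat\beta-\beta^T\|_\Sigma^2/V$ over best invariant predictors.

**Theorem 2 (optimal estimation error).** Consider δ-separated instances.

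- **(a)** A polynomial-time algorithm has error at most $(1-\delta)/4$.
- **(b)** For $0\le\delta<1/2$ and $\epsilon>0$, achieving error at most $(1-\delta)/4-\epsilon$ is NP-hard. On identifiable instances it is NP-hard under randomized reductions.
- **(c)** For $\delta\ge1/2$, on identifiable instances $\beta^\star$ can be computed exactly in polynomial time.

Let $\mathcal P_d(\delta)$ be the class of δ-separated pairs of centered Gaussian laws with the following property. There is a set $T$, possibly empty, such that the only invariant sets are $\emptyset$ and $T$, and the residual variance on $T$ is the same in both environments. Thus $Y-\beta^{\star\top}X$ is independent of $X_T$ and has the same law in both environments, as in [2].

**Theorem 3 (finite samples).** Fix $0<\delta<1/2$ and $\epsilon>0$, and consider $\mathcal P_d(\delta)$.

- **(a)** With $O_{\delta,\epsilon}(d)$ samples, the following hold with probability at least $1-4e^{-d}$. Exhaustive search recovers $T$ and has error at most $\epsilon$. An estimator using polynomially many arithmetic operations has error at most $(1-\delta)/4+\epsilon$.
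- **(b)** Unless NP = RP, no randomized polynomial-time estimator has error at most $(1-\delta)/4-\epsilon$ with probability at least 2/3 throughout the class. The estimator may use polynomially many samples, each read to polynomially many bits.

The last theorem shows that hardness under constant separation requires a growing condition number, and that two constant barriers survive without it.

**Theorem 4 (well-conditioned covariances).**

- **(a)** If $\Sigma$ has condition number at most $K$ and $\delta>0$, ExistLIS on δ-separated instances is decided by testing the sets of size at most $1+K/\delta$.
- **(b)** In the formulation of item 3 above, squared distance $V/4$ is attainable in polynomial time. Attaining $(1/4-\epsilon)V$ for a fixed $\epsilon>0$ implies P = NP, even if $\Sigma_1=I$ and $I\preceq\Sigma_2\preceq(1+1/d)I$.
- **(c)** There is a constant $c_*>0$ such that it is NP-hard to distinguish instances having an invariant set with $G(T)=V/2$ from instances in which $v(S)\ge c_*G(S)$ for all $S$. This holds with $\Sigma_1=I$, $I\preceq\Sigma_2\preceq2I$, and $O(1)$ nonzero entries in each row of $\Sigma_2$.

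As in [1], hardness on identifiable instances uses the Valiant–Vazirani theorem [7]: satisfiability under the promise of at most one solution is NP-hard under randomized reductions, and a bounded-error polynomial-time algorithm for it implies NP = RP. We do not remove this randomization.

## 2. The polynomial-time side

Put $\bar G(S)=\frac12\sum_e\|\beta^{e,S}\|_{\Sigma_e}^2$. Least squares is orthogonal projection, so

$$G(S)=V-\min_{\mathbb R^S}R,\qquad \bar G(S)=V-\tfrac12\sum_e\min_{\mathbb R^S}R_e=G(S)+v(S)\le V. \tag{2}$$

For $S\subseteq T$, Pythagoras gives

$$G(T)-G(S)=\|\beta^T-\beta^S\|_\Sigma^2,\qquad \bar G(T)-\bar G(S)=\tfrac12\sum_e\|\beta^{e,T}-\beta^{e,S}\|_{\Sigma_e}^2. \tag{3}$$

**Lemma 5.** Let $T$ be an inclusion-minimal nontrivial invariant set. Then $\beta^T$ has support $T$. Moreover, there is $j\in T$ such that every $S$ with $j\in S\subsetneq T$ is non-invariant.

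*Proof.* The support of $\beta^T$ is invariant and has the same predictor, so it equals $T$. Since $\beta^T\neq0$, some $j\in T$ has $u_j\ne0$, where $u_j$ is the $j$th coordinate of the pooled vector. Every set containing $j$ is nontrivial. Now apply minimality. ∎

**Proof of Theorem 1(a).** Test $[d]$ and all sets of size at most two. Suppose none is a nontrivial invariant set, but such a set exists. Take a minimal one, $T$, and take $j$ from Lemma 5. Then $|T|\ge3$. Also $[d]$ is non-invariant, since $G([d])\ge G(T)>0$.

We have $\beta^T\ne\beta^{\{j\}}$, so some $i\in T\setminus\{j\}$ has $\partial_iR(\beta^{\{j\}})\ne0$. Hence $G(\{i,j\})>G(\{j\})$. Both $\{j\}$ and $\{i,j\}$ are non-invariant. Comparing $\{j\}$ with $\emptyset$ in (1) gives $G(\{j\})\ge\eta V$. By (1)–(3),

$$G(T)\ge G(\{i,j\})+\eta V>2\eta V,$$

$$G(T)=\bar G(T)>\bar G(\{j\})\ge(\eta+\delta)V.$$

The strict inequality in the second line holds because $\beta^{e,T}$ has support $T$. Therefore

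$$V\ge G([d])+v([d])\ge G(T)+\eta V+\delta V>\Lambda V,$$

contradicting $\Lambda\ge1$. ∎

**Proof of Theorem 2(a).** Let $\bar\beta=\beta^{[d]}$. If $[d]$ is invariant, output $\bar\beta$, which has error zero. Otherwise output $\bar\beta/2$.

Every $\beta^S$ is the $\Sigma$-orthogonal projection of $\bar\beta$ onto $\mathbb R^S$. Hence $(\beta^S)^\top\Sigma\bar\beta=\|\beta^S\|_\Sigma^2$, and

$$\|\beta^S-\bar\beta/2\|_\Sigma^2=G([d])/4\qquad\text{for every }S. \tag{4}$$

If $[d]$ is non-invariant, (1) and (2) give $G([d])\le(1-\delta)V$. ∎

**Proof of Theorem 2(c).** If $[d]$ is invariant, then $\beta^\star=\bar\beta$. Otherwise let $T$ witness identifiability, so that $G(T)\le G([d])\le V/2$. Let $U$ be the set of all $j$ for which $\{j\}$ is invariant.

If $j\in T\setminus U$, then

$$V/2\le v(\{j\})\le\bar G(\{j\})\le\bar G(T)=G(T)\le V/2.$$

By (3), equality forces $\beta^{e,\{j\}}=\beta^T$ for both $e$, contradicting $j\notin U$. So $T\subseteq U$.

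For each $j\in U$, identifiability gives $\beta^{T\cup\{j\}}=\beta^\star$, and hence $\partial_jR(\beta^\star)=0$. Thus $\beta^\star=\beta^U$, which is computable in polynomial time. ∎

## 3. The hard instances

### 3.1 Encoding a circuit

The next lemma is a standard encoding. Appending an error-correcting code to an NP witness is an idea used by Kumar and Sivakumar [8]. We need the code only for Theorem 1(c).

**Lemma 6.** From a Boolean circuit $\Phi$ one can compute in polynomial time an integer system $A\sigma=h$, with unknown $\sigma\in\{\pm1\}^n$, such that:

- $n$ is even and exceeds any prescribed constant;
- there are at most $n$ equations, each involving at most four unknowns, and all entries of $A$ and $h$ are $O(1)$;
- the solutions correspond bijectively to the satisfying assignments of $\Phi$;
- every solution has $\sum_i\sigma_i=0$, and distinct solutions differ in at least $n/8$ coordinates.

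*Proof.* Let $\Phi$ have input $x\in\{0,1\}^k$. Take a field $\mathbb F$ of characteristic two with $2k\le|\mathbb F|<4k$, and identify its elements with bit vectors. Put $P_x(\omega)=\sum_ix_i\omega^{i-1}$. Encode $x$ by the bits $\langle P_x(\omega),\omega'\rangle \bmod 2$, for $\omega,\omega'\in\mathbb F$. Distinct polynomials $P_x$ differ at more than half of all $\omega$, so distinct codewords differ in at least a quarter of their bits.

Compute $\Phi(x)$ and the codeword with NAND gates. For a gate with inputs $x',x''$ and output $o$, introduce a new bit $o'$ and impose

$$x'+x''+2o-o'=2.$$

This forces the correct output and determines $o'$ uniquely. Require the output of $\Phi$ to equal 1.

Add equally many copies of each codeword bit, using equality constraints, until the copies form at least half of all bits and the number of bits is large enough. Then add a complementary bit for every bit. Finally, write each bit as $(1+\sigma_i)/2$ and clear denominators.

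The complements make each solution balanced, and the copies give relative distance at least 1/8. Every equation except the output condition introduces a new unknown, so there are at most $n$ equations. ∎

In particular, the operator norm of $A$ is $O(\sqrt n)$.

### 3.2 Construction

Fix positive rationals $p,q,r$ with $p+q+4r=1$, and nonzero rationals $\kappa,\lambda$. Put

$$(\kappa_1,\kappa_2)=(1,\kappa),\quad(\lambda_1,\lambda_2)=(1,\lambda),\quad H=n^2,\quad M=n^4,\quad L=n^5.$$

Asymptotic notation refers to $n\to\infty$ with $p,q,r,\kappa,\lambda$ fixed. It is uniform over circuits and over sets of covariates.

There are $d=2n$ covariates, indexed by $(i,\pm)$ for $i\in[n]$. Define these linear forms in $\beta$:

$$s_i=\beta_{i,+}+\beta_{i,-},\qquad y_i=\beta_{i,+}-\beta_{i,-},$$

$$t=\frac1n\sum_is_i,\qquad z_i=s_i-t,\qquad f=\sum_i(-1)^is_i,\qquad g=\sum_iy_i.$$

Define the quadratic forms

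$$Q_e(\beta)=\sum_i\Big[M^2z_i^2+2qH\lambda_ez_iy_i+\frac rn y_i^2\Big]+n\,|Ay-th|^2.$$

Since $H=o(M/\sqrt n)$, each bracket equals $(1+o(1))(M^2z_i^2+ry_i^2/n)$. In particular, $Q_e$ is positive semidefinite for large $n$.

In environment $e$, let $\xi_1,\xi_2,\xi_3$ be independent standard normals. Let $W$ be an independent centered Gaussian vector with $\operatorname{Var}(\beta^\top W)=Q_e(\beta)$. Define $(X,Y)$ by

$$Y=\sqrt p\,\xi_1+\sqrt q\,\xi_2+2\sqrt r\,\xi_3,$$

$$\beta^\top X=\sqrt p\,(t+L\kappa_ef)\,\xi_1+\sqrt q\,H\lambda_eg\,\xi_2+\sqrt r\,t\,\xi_3+\beta^\top W\quad\text{for all }\beta.$$

The risks are

$$R_e(\beta)=p(1-t-L\kappa_ef)^2+q(1-H\lambda_eg)^2+r(2-t)^2+Q_e(\beta). \tag{5}$$

Thus $V_1=V_2=1$. The second moments are rationals with $O(\log d)$ bits, computable in polynomial time. From $2|\beta|^2=nt^2+|z|^2+|y|^2$ we get $\lambda_{\min}(\Sigma_e)=\Omega(1/n)$. So $\Sigma_e$ is positive definite with polynomial condition number.

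The idea is that any one covariate reveals $\xi_1$, and any pair $(i,+),(i,-)$ reveals $\xi_2$. In both cases the coefficients needed differ between the environments, which causes constant variation. A set encoding a solution contains no pair, and it predicts $\xi_1$ through $t$, with the same coefficients in both environments. The cross term in $Q_e$ makes this invariance exact.

### 3.3 Analysis

Put $\varphi(\kappa)=\dfrac{(1+\kappa)^2}{2(1+\kappa^2)}$. A one-variable minimization gives, for all real $\tau$,

$$\min_{x\in\mathbb R}\ \tfrac12\sum_e(\tau-\kappa_ex)^2=\tau^2\big(1-\varphi(\kappa)\big), \tag{6}$$

and likewise for $\lambda$. Define

$$a=p\varphi(\kappa),\qquad b=p-a,\qquad c=q\varphi(\lambda),\qquad w=q-c.$$

For a solution $\sigma$ of $A\sigma=h$, call $T_\sigma=\{(i,\sigma_i):i\in[n]\}$ a *solution set*.

**Proposition 7.**

**(i)** Every solution set $T$ is invariant, with $\beta^T=\mathbf 1_T$, $R_e(\beta^T)=q+2r$ and $G(T)=p+2r$. Predictors of distinct solution sets have squared $\Sigma$-distance at least $r/2$.

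**(ii)** If $S$ is nonempty and is not a solution set, then

$$v(S)\ge\min(b,w)-o(1),\qquad G(S)\ge a-o(1).$$

Moreover, $\|\beta^S-\beta^T\|_\Sigma^2\ge\min(b,c)-o(1)$ for every solution set $T$.

*Proof of (i).* At $\beta=\mathbf 1_{T_\sigma}$ we have

$$t=1,\quad z=0,\quad y=\sigma,\quad f=g=0,\quad Ay-th=0.$$

Differentiate with respect to $\beta_{i,\sigma_i}$. Then $\partial t=1/n$, $\partial y_i=\partial g=\sigma_i$, and $\partial z_k=\mathbf 1\{k=i\}-1/n$. By (5),

$$\tfrac12\partial R_e=-qH\lambda_e\sigma_i-\frac rn+qH\lambda_e\Big(\sigma_i-\frac1n\sum_k\sigma_k\Big)+\frac rn=0.$$

Hence $\mathbf 1_{T_\sigma}$ minimizes both risks on $\mathbb R^{T_\sigma}$. Substitution gives $R_e=q+2r$, and so $G=p+2r$.

On the difference of two solution predictors, the forms $s$, $g$ and $Ay$ vanish. Its squared $\Sigma$-norm is therefore $(r/n)|\sigma-\sigma'|^2\ge r/2$.

*Proof of (ii).* For nonzero $D\in\mathbb R^S$ and any $\beta'\in\mathbb R^d$, the normal equations and Cauchy–Schwarz give

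$$\|\beta^{e,S}-\beta'\|_{\Sigma_e}^2\ \ge\ \frac{\big(\mathbb E_e[(D^\top X)(Y-\beta'^\top X)]\big)^2}{\mathbb E_e[(D^\top X)^2]}. \tag{7}$$

The same inequality holds for the pooled quantities.

We use two approximations, with errors measured in $L^2$ in each environment:

$$\frac{(-1)^i}{L}X_{i,\pm}=\sqrt p\,\kappa_e\xi_1+o(1), \tag{8}$$

$$\frac{X_{i,+}-X_{i,-}}{2H}=\sqrt q\,\lambda_e\xi_2+o(1). \tag{9}$$

For (8), a coordinate vector has $f=(-1)^i$, $t=1/n$, $|g|=1$ and $Q_e=O(M^2)$, while $H,M=o(L)$. For (9), the difference of the two coordinate vectors has $s=0$, $g=2$ and $Q_e=O(n^2)=o(H^2)$.

Apply the pooled form of (7), with $\beta'=0$ and the direction (8) for any member of $S$. This gives

$$G(S)\ge\frac{(p(1+\kappa)/2)^2}{p(1+\kappa^2)/2}-o(1)=a-o(1).$$

From now on, all linear forms are evaluated at $\beta^S$. Since $R(\beta^S)\le R(0)=1$, we have $R_e(\beta^S)\le2$. All residuals used below are therefore bounded in $L^2$, so the errors in (8) and (9) contribute only $o(1)$ to (7).

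*Case 1: $S$ contains both $(i,+)$ and $(i,-)$ for some $i$.* Apply (7) in each environment, with $\beta'=\beta^S$ and the direction (9). The coefficient of $\xi_2$ in the residual is $\sqrt q(1-H\lambda_eg)$. Since $\lambda_e\neq0$, using (6) we obtain

$$v(S)\ge\tfrac12\sum_eq(1-H\lambda_eg)^2-o(1)\ge w-o(1).$$

For a solution set $T$, the coefficient of $\xi_2$ in $Y-\mathbf 1_T^\top X$ is $\sqrt q$. The pooled form of (7), with the same direction, gives

$$\|\beta^S-\beta^T\|_\Sigma^2\ge\frac{(q(1+\lambda)/2)^2}{q(1+\lambda^2)/2}-o(1)=c-o(1).$$

*Case 2: $S$ contains no such pair.* We first show that $t=o(1)$. From $Q_e(\beta^S)\le2$ we get

$$|z|=O(1/M),\qquad|Ay-th|=O(n^{-1/2}).$$

If $S$ misses both covariates with some index $i$, then $s_i=0$, so $t=-z_i=o(1)$.

Otherwise $S=\{(i,\sigma_i):i\in[n]\}$ for a sign vector with $A\sigma\ne h$. By integrality, $|A\sigma-h|\ge1$. Since $y_i=\sigma_i(t+z_i)$,

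$$|t|\le|t(A\sigma-h)|\le|Ay-th|+\|A\|\,|z|=o(1).$$

Now apply (7) in each environment, with $\beta'=\beta^S$ and the direction (8). Since $\kappa_e\ne0$, using (6) we obtain

$$v(S)\ge\tfrac12\sum_ep(1-t-L\kappa_ef)^2-o(1)\ge b(1-t)^2-o(1)=b-o(1).$$

For a solution set $T$, the coefficient of $\xi_1$ in $(\mathbf 1_T-\beta^S)^\top X$ is $\sqrt p(1-t-L\kappa_ef)$. The same calculation gives $\|\beta^S-\beta^T\|_\Sigma^2\ge b-o(1)$. ∎

## 4. The lower bounds in Theorems 1 and 2

Suppose $b,w>0$ and $n$ is large. By Proposition 7, the invariant sets are exactly $\emptyset$ and the solution sets. So a nontrivial invariant set exists if and only if $\Phi$ is satisfiable. If $\Phi$ has at most one satisfying assignment, the instance is identifiable. It remains to choose the constants.

**Proof of Theorem 1(b).** Since $\Lambda<1$, we can choose

$$a>\eta,\qquad b>\max(\delta,\eta),\qquad c>\eta,\qquad w>\delta,\qquad a+b+c+w<1.$$

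The function $\varphi$ is continuous and maps $[-1,1]$ onto $[0,1]$. After a small perturbation preserving these inequalities, the four numbers therefore arise from rational $p,q>0$ and nonzero rational $\kappa,\lambda$. Set $r=(1-p-q)/4$.

For large $n$, Proposition 7(ii) gives (1). The bound on $G(S)$ covers the case $T=\emptyset$. This proves deterministic NP-hardness.

If $\Phi$ has at most one satisfying assignment, the only possible pair of distinct invariant sets is $\emptyset,T_\sigma$. Their predictors have squared distance $p+2r>\eta$. The instance is then strictly separated and identifiable, and the Valiant–Vazirani theorem applies. ∎

**Proof of Theorem 1(c).** Take $p=q=r=1/6$ and $\kappa=\lambda=1/100$. Then $0.5<\varphi(\kappa)<0.51$. Each of $a,b,c,w,r/2$ and $p+2r$ exceeds $1/13$. Proposition 7 gives strict separation for large $n$, whatever the number of solutions. ∎

**Proof of Theorem 2(b).** Take $\kappa=\lambda=-1$, so that $b=p$ and $w=q$. Take $q$ slightly larger than $\delta$, take $r$ small, and set $p=1-q-4r$. Since $\delta<1/2$, we can arrange that

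$$p>\delta,\qquad p/4>(1-\delta)/4-\epsilon.$$

The instance is δ-separated for large $n$. Suppose $\hat\beta$ has error less than $p/4$.

If $\Phi$ is unsatisfiable, the only invariant predictor is 0, so $\|\hat\beta\|_\Sigma^2<p/4$. If $\Phi$ is satisfiable, every best invariant predictor has $\Sigma$-norm at least $\sqrt p$. The triangle inequality then gives $\|\hat\beta\|_\Sigma^2>p/4$.

Thus $\hat\beta$ decides satisfiability. Restricting to circuits with at most one satisfying assignment gives the identifiable case. ∎

## 5. Proof of Theorem 3

**(a)** We use a standard Gaussian covariance bound, which follows from [9, Theorem 4.6.1] by whitening. There is an absolute constant $C$ with the following property. For $0<\gamma<1$, the empirical second-moment matrix $\hat\Gamma$ of at least $Cd/\gamma^2$ samples from $N(0,\Gamma)$ in $\mathbb R^{d+1}$ satisfies

$$(1-\gamma)\Gamma\preceq\hat\Gamma\preceq(1+\gamma)\Gamma$$

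with probability at least $1-2e^{-d}$.

Apply this to $(X,Y)$ in both environments. With probability at least $1-4e^{-d}$, the empirical risks satisfy $|\hat R_e(\beta)-R_e(\beta)|\le\gamma R_e(\beta)$ for all $\beta$ and $e$. By (2),

$$|\hat v(S)-v(S)|\le2\gamma V\quad\text{for all }S,\qquad|\hat V-V|\le\gamma V.$$

If $\gamma\le\delta/10$, the test $\hat v(S)<\delta\hat V/2$ accepts exactly the invariant sets. The empirical pooled minimizer $\hat\beta^S$ also satisfies

$$\|\hat\beta^S-\beta^S\|_\Sigma^2=R(\hat\beta^S)-R(\beta^S)\le\frac{2\gamma}{1-\gamma}V\le3\gamma V.$$

Exhaustive search therefore recovers $T$ and has error at most $3\gamma$.

The efficient estimator tests only $[d]$. It outputs $\hat\beta^{[d]}$ if the test accepts, and $\hat\beta^{[d]}/2$ otherwise. By (4), its error is at most

$$\max\Big\{3\gamma,\ \tfrac14\big(\sqrt{1-\delta}+\sqrt{3\gamma}\big)^2\Big\}.$$

Choose $\gamma$ small in terms of $\delta$ and $\epsilon$.

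**(b)** Use the instance from the proof of Theorem 2(b), for a circuit with at most one satisfying assignment. It belongs to $\mathcal P_d(\delta)$: in both environments the residual variance is 1 on $\emptyset$ and $q+2r$ on a solution set.

Its covariance matrices are explicit. We can therefore generate the required rounded Gaussian samples in randomized polynomial time, up to total variation distance 1/100. Run the estimator and compare $\|\hat\beta\|_\Sigma^2$ with $p/4$. This decides the promise problem with bounded error, so NP = RP. ∎

## 6. Proof of Theorem 4

**(a)** Take $T$ and $j$ as in Lemma 5, and put $\beta=\beta^T$. For $i\in T\setminus\{j\}$, the set $T\setminus\{i\}$ is non-invariant. By (2) and (3),

$$\delta V\le v(T\setminus\{i\})\le G(T)-G(T\setminus\{i\})\le\Sigma_{ii}\beta_i^2.$$

The last step compares $\beta^{T\setminus\{i\}}$ with the vector obtained by setting $\beta_i$ to zero. Summing over $i$ gives

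$$(|T|-1)\delta V\le\lambda_{\max}(\Sigma)|\beta|^2\le KV.\qquad∎$$

For (b) and (c) we borrow from [1] the device of taking $\Sigma_1=I$. Given a vector $\theta$ with positive entries, a matrix $E$ and $\zeta>0$, define

$$R_1(\beta)=|\beta-\theta|^2,\qquad R_2(\beta)=R_1(\beta)+\zeta\,|E\operatorname{diag}(\theta)^{-1}\beta|^2. \tag{10}$$

These are nonnegative quadratics with positive definite Hessians, so they define an instance, with $V=|\theta|^2$. Here $\beta^{1,S}=\operatorname{diag}(\theta)\mathbf 1_S$.

The set $S$ is invariant exactly when $\beta^{1,S}$ is also stationary on $\mathbb R^S$ for the added term. That term is a positive semidefinite quadratic form, so its stationary points on a subspace are its zeros. Hence

$$S\text{ is invariant}\iff E\mathbf 1_S=0. \tag{11}$$

**(b)** The upper bound follows from (4).

For the lower bound, take the system of Lemma 6. Use $d=2n+1$ coordinates, indexed by $0$ and $(i,\pm)$. Let $Ex=0$ be the system

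$$x_{i,+}+x_{i,-}=x_0\quad(i\in[n]),\qquad A(x_+-x_-)=hx_0.$$

By (11), the nontrivial invariant sets are exactly the sets $\{0\}\cup T_\sigma$ for solutions $\sigma$.

Fix $i$. Put $\theta_{i,+}=1$ and set all other entries of $\theta$ to $1/d$, so that $V\le1+1/d$. Choose an inverse-polynomial $\zeta$ such that $\Sigma_2\preceq(1+1/d)I$.

Suppose $\|\hat\beta-\beta^T\|_\Sigma^2\le(1/4-\epsilon)V$ for some nontrivial invariant $T$. Since $\Sigma\succeq I$, for large $d$ we have

$$\big|\hat\beta_{i,+}-\mathbf 1\{(i,+)\in T\}\big|<1/2.$$

Rounding reveals the value of $\sigma_i$ in some solution. Append the equation fixing that value to $A\sigma=h$, and repeat for the next $i$. If the original system is solvable, $n$ calls produce a solution, which we can verify. Hence P = NP. ∎

In [1] the response is taken to be noiseless. Removing the noise leaves $\Sigma_e$ and $u_e$ unchanged and can only decrease $V$, so the proof covers that convention as well.

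**(c)** We use two published facts.

- There is $\epsilon_0>0$ such that it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates at least an $\epsilon_0$ fraction of the clauses. This holds when each clause has three distinct variables and each variable occurs in five clauses [10, §2.1].
- There is $c_0>0$ such that, for every $n$, one can construct in polynomial time a bounded-degree graph on $[n]$ in which at least $c_0\min(|B|,n-|B|)$ edges leave each set $B$ [11, §2].

Take such a formula with $m$ clauses. Write its literals as signs, with $+1$ meaning true. Replace each clause by

$$\ell_1+\ell_2+\ell_3-\omega_1-\omega_2=1,$$

where $\omega_1,\omega_2$ are new sign variables. They can be chosen to satisfy this equation exactly when the clause is true. We obtain a system $A\sigma=\mathbf 1$ in $n\le5m$ unknowns, each occurring in at most five equations.

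Use $d=2n$ covariates and the forms $s_i,y_i$ of §3.2. The rows of $E$ are the forms

- $(Ay)_k-s_{i(k)}$ for each equation $k$, where $i(k)$ is one of its unknowns;
- $s_i-s_{i'}$ for each edge $\{i,i'\}$ of the expander.

Every row and column of $E$ has $O(1)$ nonzero entries, all bounded integers. Take $\theta=\mathbf 1$ and a constant $\zeta>0$ with $\zeta E^\top E\preceq I$. Then (10) has the stated conditioning and sparsity.

If the formula is satisfiable, (11) gives an invariant set $T_\sigma$ with $G(T_\sigma)=n=V/2$.

Otherwise every sign vector violates at least $\epsilon_0m$ equations. Fix a nonempty $S$ and evaluate the forms at $\mathbf 1_S$, so that $s_i\in\{0,1,2\}$. Let $s_*$ be the most frequent value and let $B=\{i:s_i\ne s_*\}$. Since $|B|\le2n/3$, the expander rows give

$$|E\mathbf 1_S|^2\ge c_0|B|/2. \tag{12}$$

There are three cases.

- If $s_*=0$, then $|S|\le2|B|$.
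- If $s_*=1$, then $y$ is a sign vector outside $B$. At least $\epsilon_0m-5|B|$ equation rows are therefore nonzero.
- If $s_*=2$, every equation row that avoids $B$ has value $-2$. There are at least $m-5|B|$ such rows.

Combine each case with (12) and $|S|\le10m$. This gives $|E\mathbf 1_S|^2\ge c_1|S|$ for an absolute constant $c_1>0$.

On the coordinates in $S$, the normal equations give $\Sigma_2(\beta^{1,S}-\beta^{2,S})=\zeta E^\top E\mathbf 1_S$. Take the inner product with $\mathbf 1_S$ and use $\|\Sigma_2\|\le2$. This yields

$$|\beta^{1,S}-\beta^{2,S}|\ge\frac{\zeta|E\mathbf 1_S|^2}{2\sqrt{|S|}}\ge\frac{\zeta c_1}{2}\sqrt{|S|}.$$

Since $\Sigma_e\succeq I$ and $u=\mathbf 1$, we have $G(S)\le|S|$, and

$$v(S)\ge\tfrac14|\beta^{1,S}-\beta^{2,S}|^2\ge\frac{\zeta^2c_1^2}{16}\,G(S).\qquad∎$$
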